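\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry,parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rr}{\operatorname{rank}_{\R}}
\newcommand{\ra}{\operatorname{rank}_{\text{\rm a-hyp}}}

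\title{Proper actions and a-hyperbolic rank:\\ a criterion and an optimal rank bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boche\'nski and Tralle gave two rank conditions on a homogeneous space $G/H$ of reductive type. One excludes, and the other guarantees, a discontinuous action of a non virtually-abelian discrete subgroup. We close the gap between them. Such an action exists if and only if the restricted roots of $G$ lying in the split Cartan subspace of $H$ form a root system of smaller a-hyperbolic rank than that of $G$. We deduce a classification of the spaces without such an action, for all semisimple $G$ and all reductive $H$. We also determine how small the rank of $H$ must be to force the stronger conclusion that $SL(2,\R)$ acts properly. For simple $G$ of real rank $r$ it suffices that $\rr H<c\sqrt r/\log r$, and this bound is optimal up to the constant.
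\end{abstract}

\section{Introduction}

Let $G$ be a connected non-compact semisimple linear Lie group, and let $H$ be a closed reductive subgroup with finitely many components. We ask when a non virtually-abelian discrete subgroup of $G$ can act properly on $G/H$. If none can, we say that $G/H$ has \emph{property} (VA). A non-compact space with this property has no compact Clifford-Klein forms \cite{ben}. Consider the conditions
\[
\text{(A)}\ \rr\h=\rr\g,\qquad \text{(B)}\ \ra\h=\ra\g,
\]
\[
\text{(C)}\ \rr\h<\ra\g .
\]
Under (A) only finite groups act properly, by Kobayashi \cite{kob}. Benoist \cite{ben} characterized (VA) by a condition which involves every element of the Weyl group. From it Boche\'nski and Tralle \cite{bt} deduced that (B) implies (VA) and that (C) excludes it. They asked how far (A), (B) and (C) are from a criterion. The answer is known for symmetric spaces \cite{ok} and for strongly regular spaces with $H$ of inner type \cite{b}. Maximal semisimple subgroups in rank at most $8$ were treated by computer \cite{bjt,bgjt}.

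Our first aim is to answer the question in general. Theorem \ref{main} shows that (B) becomes necessary and sufficient when the root system of $\h$ is replaced by the system of those roots of $\g$ which lie in the split Cartan subspace of $\h$. This reduces the problem to simple $\g$. Theorem \ref{red} then classifies all reductive $\h$ with property (VA) by their restricted roots and weights. For semisimple $\h$, the cases not explained by (A) or (B) fill the three rows of Table 2. For maximal $\h$ they are just $(\fsl(2m,\R),\fso(m,m))$ and $(\fsl(2m,\C),\fso(2m,\C))$ with $m\ge3$ odd.

Our second aim is to strengthen the conclusion drawn from (C) to a proper action of $SL(2,\R)$. For symmetric spaces such an action exists whenever (VA) fails \cite{ok}. In general this is false \cite{ok2}, even under (C) \cite{b,bgjt,bm}, but in all these counterexamples $\rr\g-\rr\h\le2$. In the positive direction, the only general rank condition known to us is $\rr\h=1<\ra\g$ \cite{bjot,bgjt}. The case $\rr\h=2$ was checked by computer for three groups in \cite{bgjt}. Theorem \ref{sl2} locates the threshold. If $G$ is simple of real rank $r$, the least real rank of an $H$ for which $G/H$ has no proper $SL(2,\R)$-action lies between two absolute constant multiples of
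\[
\sqrt r/\log r .
\]

Standard facts about real reductive Lie algebras and root systems are taken from \cite{bou,ov}. No computer calculations are used.

\section{a-hyperbolic rank}

Fix a Cartan involution $\theta$ preserving $\h$, with Cartan decomposition $\g=\mathfrak k+\fp$. Choose maximal abelian subspaces $\fa_\h\subset\fp\cap\h$ and $\fa\subset\fp$ with $\fa_\h\subset\fa$. We identify $\fa$ and its subspaces with their duals by the Killing form of $\g$, so that restriction becomes orthogonal projection. Let $\Sigma\subset\fa$ and $\Sigma_\h\subset\fa_\h$ be the restricted root systems of $\g$ and $\h$, and let $W$ be the Weyl group of $\Sigma$. The irreducible components of $\Sigma_\h$ correspond to the non-compact simple ideals of $\h$. Roots and weights are always restricted ones.

\subsection{Antipodal subspaces and orthogonal roots}

\begin{definition}
Let $R$ be a root system, possibly empty or non-reduced, with a chosen positive system. Let $\fb(R)$ be the $(-1)$-eigenspace of the longest element of its Weyl group. The \emph{a-hyperbolic rank} of $R$ is $\nu(R)=\dim\fb(R)$.
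\end{definition}

Thus $\ra\g=\nu(\Sigma)$ and $\ra\h=\nu(\Sigma_\h)$. We write $\fb=\fb(\Sigma)$. This is the fixed space of $\iota=-w_0$, where $w_0\in W$ is the longest element. The function $\nu$ is additive over components, and
\begin{equation}\label{nu}
\nu(A_{n-1})=\lfloor n/2\rfloor,\qquad \nu(D_m)=2\lfloor m/2\rfloor,\qquad \nu(E_6)=4 .
\end{equation}
For the other irreducible systems $\nu$ is the rank.

Call a subspace $E\subset\fa$ \emph{antipodal} if $-X\in WX$ for every $X\in E$. For example, $\fb(\Sigma_\h)$ is antipodal, since elements of $\fa$ which are conjugate under $G$ are conjugate under $W$. The first part of the next lemma is the argument of \cite{bt}. The second is classical (see Lemma 5 in \cite{car}).

\begin{lemma}\label{anti}
\begin{enumerate}
\item Every antipodal subspace lies in $w\fb$ for some $w\in W$.
\item The space $\fb(R)$ is spanned by mutually orthogonal roots, and $\nu(R)$ is the largest number of mutually orthogonal roots in $R$.
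\end{enumerate}
\end{lemma}

\begin{proof}
If $-X\in WX$, the dominant element of $WX$ is fixed by $\iota$. So an antipodal subspace is covered by the finitely many subspaces $w\fb$, and lies in one of them. The same argument applies to any $R$.

An involution $w\neq1$ in a Weyl group is a product of reflections in roots orthogonal to its fixed space. Hence its $(-1)$-eigenspace $E$ contains a root $\beta$. The element $ws_\beta$ has square $1$ and $(-1)$-eigenspace $E\cap\beta^\perp$. By induction $E$ is spanned by orthogonal roots. Conversely, the product of the reflections in orthogonal roots is $-1$ on their span. This span is therefore antipodal, and has dimension at most $\nu(R)$.
\end{proof}

\subsection{Known conditions for discontinuous actions}

\begin{theorem}[Theorem 1 and Section 7.5 in \cite{ben}]\label{ben}
The space $G/H$ has property {\rm(VA)} if and only if $w\fb\subset\fa_\h$ for some $w\in W$. Otherwise some Zariski dense non-abelian free discrete subgroup of $G$ acts properly on $G/H$.
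\end{theorem}

Accordingly, we speak of property (VA) for a pair $(\g,\h)$ with $\h$ any $\theta$-stable subalgebra. It passes from $\h$ to larger $\theta$-stable subalgebras.

\begin{theorem}[Theorem 8 in \cite{bt}]\label{bt}
Condition {\rm(B)} implies {\rm(VA)}. Condition {\rm(C)} implies that {\rm(VA)} fails.
\end{theorem}

\subsection{Main result}

Put
\[
\Phi_\h=\Sigma\cap\fa_\h .
\]
This is a root subsystem of $\Sigma$. In general it differs from $\Sigma_\h$.

\begin{theorem}\label{main}
We always have $\nu(\Phi_\h)\le\ra\g$.
\begin{enumerate}
\item If $\nu(\Phi_\h)=\ra\g$, every discrete subgroup of $G$ acting properly on $G/H$ is virtually abelian.
\item If $\nu(\Phi_\h)<\ra\g$, some Zariski dense non-abelian free discrete subgroup of $G$ acts properly on $G/H$.
\end{enumerate}
Moreover, $(\g,\h)$ has property {\rm(VA)} if and only if $(\g_i,\h\cap\g_i)$ has it for every simple ideal $\g_i$ of $\g$.
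\end{theorem}

\begin{proof}
The Weyl group of $\Phi_\h$ is a subgroup of $W$, so the subspace $\fb(\Phi_\h)\subset\fa_\h$ is antipodal. By Lemma \ref{anti} it lies in some $w\fb$. This gives the inequality, and in the case of equality it gives $w\fb\subset\fa_\h$. Conversely, if $w\fb\subset\fa_\h$, then by Lemma \ref{anti} the system $\Phi_\h$ contains $\dim\fb$ orthogonal roots, and equality holds. Both claims now follow from Theorem \ref{ben}.

The algebra $\h\cap\g_i$ is a $\theta$-stable ideal of $\h$, so we may take $\fa_{\h\cap\g_i}=\fa_\h\cap\g_i$. Then $\Phi_\h$ is the orthogonal union of the systems $\Phi_{\h\cap\g_i}$. The last assertion follows by adding the inequalities for the $\g_i$.
\end{proof}

Theorem \ref{bt} is a special case. Under (B) we have $\fb(\Sigma_\h)=w\fb$ for some $w$, so the first case occurs. Under (C) the second occurs, because $\nu(\Phi_\h)\le\rr\h$.

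Let $\g$ be simple. If $\ra\g=\rr\g$, then (VA) is equivalent to (A). The other simple algebras are listed in Table 1, where $\K=\R,\C$ or $\mathbb H$. Since $\Phi_\h$ is cut out by a subspace, it is conjugate to the system given by a subdiagram of the Dynkin diagram of $\Sigma$. So the last column is read off from \eqref{nu}.

\begin{center}\footnotesize
\begin{tabular}{|c|c|c|}
\hline
\multicolumn{3}{|c|}{\textbf{Table 1.} The systems $\Phi_\h$ which give property (VA)}\\ \hline
$\g$ & $\Sigma$ & $\Phi_\h$\\ \hline
$\fsl(n,\K)$, $n\ge3$; & $A_{n-1}$ & $A_{n_1-1}+\dots+A_{n_t-1}$ with $\sum n_j=n$\\
$\fe_6^{\rm IV}$, $n=3$ & & and at most one $n_j$ odd\\ \hline
$\fso(m,m)$, $\fso(2m,\C)$, $m\ge5$ odd & $D_m$ & $D_{m-1}$, $D_m$\\ \hline
$\fe_6^{\rm I}$, $\fe_6^\C$ & $E_6$ & $D_4$, $D_5$, $E_6$\\ \hline
\end{tabular}
\end{center}

\section{Classification}

If (VA) holds, we conjugate $\h$ by a representative of an element of $W$ so that $\fb\subset\fa_\h$. Put $\fc=\operatorname{Span}\Phi_\h$. Then $\fb\subset\fc\subset\fa_\h$ by Lemma \ref{anti}.

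\begin{lemma}\label{key}
Assume $\fb\subset\fa_\h$. Let $\lambda\in\Sigma_\h$ be the restriction of $\alpha\in\Sigma$. Then exactly one of the following holds:
\begin{enumerate}
\item[{\rm(i)}] $\lambda=\alpha\in\Phi_\h$ and $\h_\lambda\subset\g_\alpha$;
\item[{\rm(ii)}] $\alpha-\iota\alpha$ is non-zero and orthogonal to $\fa_\h$, $\lambda=\frac12(\alpha+\iota\alpha)$, and $\h_\lambda\subset\g_\alpha+\g_{\iota\alpha}$.
\end{enumerate}
In particular $\Sigma_\h\subset\fc$.
\end{lemma}

\begin{proof}
The space $\fb$ contains the sum of the positive roots, so no root is orthogonal to it. Suppose that a root $\beta\ne\alpha,\iota\alpha$ has the same restriction to $\fb$ as $\alpha$. Then $\alpha-\beta$ and $\alpha-\iota\beta$ are neither zero nor roots. Hence $(\alpha,\beta)\le0$ and $(\alpha,\iota\beta)\le0$. This contradicts
\[
(\alpha,\beta+\iota\beta)=(\alpha,\alpha+\iota\alpha)=\tfrac12|\alpha+\iota\alpha|^2>0 .
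\]
Thus $\h_\lambda\subset\g_\alpha+\g_{\iota\alpha}$. If $\alpha=\iota\alpha$, then $\alpha\in\fb$ and (i) holds. If $\alpha-\iota\alpha$ is non-zero and orthogonal to $\fa_\h$, then (ii) holds, because $\alpha+\iota\alpha\in\fb$. Here $\alpha\notin\fa_\h$, so (i) fails. In the remaining case $\iota\alpha$ does not restrict to $\lambda$, so $\h_\lambda\subset\g_\alpha$. For $0\neq X\in\h_\lambda$ the element $[X,\theta X]\in\h$ is a non-zero multiple of $\alpha$, and (i) holds.
\end{proof}

We also need the familiar description of the subsystems of $BC_m$.

\begin{lemma}\label{bc}
Let $\ep_1,\dots,\ep_m$ be orthogonal vectors of equal length, and let $R$ be a root system contained in $\{\pm\ep_i,\pm2\ep_i,\pm\ep_i\pm\ep_j\}$. After changing the signs of some $\ep_i$, the indices can be partitioned into sets $J$ so that $R=\bigcup R_J$. Here $R_J$ is either $\{\ep_i-\ep_j: i\neq j\in J\}$ or the standard system of type $B$, $C$, $BC$ or $D$ on the $\ep_i$, $i\in J$, with $|J|\ge2$ in type $D$.
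\end{lemma}

\begin{proof}
Join $i$ and $j$ if $\ep_i+\ep_j$ or $\ep_i-\ep_j$ lies in $R$, and let $J$ be a connected component. Adjust the signs along a spanning tree. Then $R$ contains all $\ep_i-\ep_j$ with $i\ne j\in J$, and is invariant under permutations of $J$. Any further root supported on $J$ generates one of the other types.
\end{proof}

\subsection{Reductive subalgebras}

For the algebras of Table 1 other than $\fe_6^{\rm IV}$, let $V$ be the standard module. Thus $V$ is $\K^n$, or $\R^{2m}$, $\C^{2m}$, or $\R^{27}$, $\C^{27}$. Dimensions are taken over the indicated scalars. Let $z(\h)$ be the dimension of the subspace of $V$ annihilated by $\fa_\h$. For $\fsl(n,\K)$ we take $\theta X=-X^*$.

\begin{definition}
A $\theta$-stable subalgebra $\fl\subset\fsl(U)$, with $U\cong\K^d$, is a \emph{block} if one of the following holds.
\begin{enumerate}
\item[(a)] $\rr\fl=d-1$.
\item[(b)] $\fl$ is semisimple with root system $B_m$, $C_m$, $BC_m$ or $D_m$, where $m=\lfloor d/2\rfloor$, and the non-zero weights of $U$ are $\pm\ep_1,\dots,\pm\ep_m$.
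\item[(c)] $d=2m\ge4$, $\fl$ has real rank $m$ and root system $\{\ep_i-\ep_j\}$, and the weights of $U$ are $\pm\ep_1,\dots,\pm\ep_m$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{red}
Let $\g$ be simple and let $\h$ be reductive in $\g$, with $\rr\h<\rr\g$. Then {\rm(VA)} holds exactly in the following cases.
\begin{enumerate}
\item $\g=\fsl(n,\K)$, $n\ge3$, and there are an orthogonal decomposition $V=\bigoplus V_j$, with at most one summand of odd dimension, and blocks $\h_j\subset\fsl(V_j)$ which are ideals of $\h$.
\item $\g=\fso(m,m)$ or $\fso(2m,\C)$ with $m\ge5$ odd, $\rr\h=m-1$ and $z(\h)>0$.
\item $\g=\fe_6^{\rm I}$ or $\fe_6^\C$, and $\h$ has a $\theta$-stable ideal $\h'\supset[\h,\h]$ with $(\rr\h',z(\h'))=(5,1)$ or $(4,3)$.
\item $\g=\fe_6^{\rm IV}$ and $\fa_\h$ is spanned by a root of $\g$.
\end{enumerate}
\end{theorem}

\begin{proof}
Only the algebras of Table 1 need be considered. Case 4 is immediate from the table. In case 2 the weights of $V$ are $\pm e_1,\dots,\pm e_m$ and the spaces $w\fb$ are the hyperplanes $e_i^\perp$, which gives the claim.

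\emph{Case 1, sufficiency.} Diagonalize each $\fa_{\h_j}$ in an orthonormal basis of $V_j$. For all three kinds of block, $\fa_{\h_j}$ contains $\lfloor\frac12\dim V_j\rfloor$ orthogonal roots of $\fsl(V_j)$. Together these are $\lfloor n/2\rfloor$ orthogonal roots. So $\bigoplus\h_j$, and hence $\h$, has property (VA).

\emph{Case 1, necessity.} Let $\fa$ consist of the real traceless diagonal matrices, and put $\bar i=n+1-i$. Then $\fb$ is spanned by the $e_i-e_{\bar i}$. Write $i\sim j$ if $e_i-e_j\in\fa_\h$. Since $\fb\subset\fa_\h$, we have $i\sim\bar i$. For an equivalence class $I$, let $V_I$ be the corresponding coordinate subspace and put $\fc_I=\fa\cap\fsl(V_I)$. Thus $\fc=\bigoplus\fc_I$. Call $I$ \emph{small} if $I=\{i,\bar i\}$ for some $i$, and \emph{large} otherwise. Let $\fc_0$ be the sum of the $\fc_I$ over the small classes.

Suppose that $\alpha=e_i-e_j$ is as in Lemma \ref{key}(ii). Then $i\not\sim j$ and
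\[
\alpha-\iota\alpha=(e_i+e_{\bar i})-(e_j+e_{\bar j}).
\]
If $p\sim i$ and $p\ne i,\bar i$, this vector is not orthogonal to $e_i-e_p\in\fa_\h$. So the class of $i$ is small, and likewise that of $j$. Consequently each root of $\h$ either lies in $\fc_0$, or is of type (i) and lies in $\fc_I$ for a large $I$. These subspaces are mutually orthogonal, so each component of $\Sigma_\h$ lies in one of them.

For a large $I$, let $\h_I$ be the sum of $\fc_I$ and the non-compact simple ideals whose roots lie in $\fc_I$. The part of $\fc_I$ orthogonal to these roots is central in $\h$, so $\h_I$ is an ideal. The simple ideals are generated by their root spaces, so $\h_I\subset\fsl(V_I)$ by Lemma \ref{key}(i). This is a block of kind (a).

The vectors $\ep_i=\frac12(e_i-e_{\bar i})$, with $i<\bar i$ in a small class, form a basis of $\fc_0$. By Lemma \ref{key}, the system $R=\Sigma_\h\cap\fc_0$ is as in Lemma \ref{bc}. For each $J$ define the ideal $\h_J$ as above, starting from the span of the $\ep_i$, $i\in J$. Let $V_J$ be spanned by the coordinate lines with indices $i,\bar i$ for $i\in J$. If $R_J$ contains the roots $\ep_i$, then $n$ is odd and the middle index $o=\bar o$ forms a small class. In that case add the middle line to $V_J$. Lemma \ref{key} gives $\h_J\subset\fsl(V_J)$. This is a block of kind (b) or (c), or of kind (a) if $R_J$ is empty.

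It remains to see that the middle line is added at most once. A non-zero element of $\h_{\ep_i}$ has the form $X=xE_{io}+yE_{o\bar i}$ with $x,y\in\K$. Both $x$ and $y$ are non-zero, since otherwise $[X,\theta X]$ would give $i\sim o$. For a similar element $X'=x'E_{jo}+y'E_{o\bar j}$ with $j\ne i$, the $(i,\bar j)$ entry of $[X,X']$ is $xy'\neq0$. So $i$ and $j$ lie in the same $J$. If the middle line has not been used at all, it carries the zero block. Only the summand containing the middle line has odd dimension.

\emph{Case 3.} Normalize the roots to have square length $2$. We use the following standard facts. The $27$ weights of $V$ form one $W$-orbit, which contains $\omega_1$ and $-\omega_6$ (in the numbering of \cite{bou}). They have square length $4/3$ and order $3$ modulo the root lattice. The angle between two of them is $120^\circ$ or $\arccos\frac14$. The roots orthogonal to one weight form a system $D_5$, and those orthogonal to a triple of weights with sum zero form a system $D_4$.

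The angles show that no two weights are proportional, and that any three coplanar weights have sum zero. Hence the conditions in case 3 give $\Phi_{\h'}=D_5$ or $D_4$, and (VA) follows.

Conversely, assume (VA). By Lemma \ref{key}, $\h'=\fc+[\h,\h]$ is a $\theta$-stable ideal with $\fa_{\h'}=\fc$. If $\Phi_\h=D_5$, then $\fc$ is conjugate to $\omega_1^\perp$ or $\omega_6^\perp$, so $z(\h')=1$. If $\Phi_\h=D_4$, then $\fc=\fb$. By Lemma \ref{anti} this space is conjugate to the orthogonal complement of a triple with sum zero, so $z(\h')=3$.
\end{proof}

\begin{remark}
For $\K=\R$ the centralizer of $\fb$ in $\g$ is $\fa$, so $\h$ is split. The blocks obtained in the proof are then
\[
\fs\bigl(\mathfrak{gl}(d_1,\R)\oplus\dots\oplus\mathfrak{gl}(d_t,\R)\bigr),\quad \fso(m,m),\quad\fso(m,m+1),\quad\mathfrak{sp}(m,\R)
\]
in their standard representations, and $\mathfrak{gl}(m,\R)$ acting on $\R^m\oplus(\R^m)^*$. Here $\mathfrak{sp}(m,\R)$ has rank $m$.
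\end{remark}

\subsection{Semisimple subalgebras}

For semisimple $\h\subset\fsl(n,\K)$, let $\delta(\h)$ be the number of simple ideals of the following two kinds:
\begin{itemize}
\item those with root system $D_m$, where $m\ge5$ is odd;
\item those with root system $D_3=A_3$ whose non-zero weights in $V$ are $\pm\ep_1,\pm\ep_2,\pm\ep_3$.
\end{itemize}
Thus $\delta(\h)$ depends on the embedding only through the ideals of type $A_3$.

\begin{theorem}\label{ss}
Let $\g$ be simple and $\h$ semisimple, and suppose that neither {\rm(A)} nor {\rm(B)} holds. Then {\rm(VA)} holds if and only if $(\g,\h)$ appears in Table 2.
\end{theorem}

\begin{center}\footnotesize
\begin{tabular}{|c|c|}
\hline
\multicolumn{2}{|c|}{\textbf{Table 2.} Property (VA) beyond (A) and (B), for semisimple $\h$}\\ \hline
$\g$ & condition on $\h$\\ \hline
$\fsl(n,\K)$ & $\ra\h+\delta(\h)=\lfloor n/2\rfloor$\\ \hline
$\fso(m,m)$, $\fso(2m,\C)$, $m\ge5$ odd & $\rr\h=m-1$ and $z(\h)>0$\\ \hline
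$\fe_6^{\rm I}$, $\fe_6^\C$ & $\Sigma_\h=2A_2$ or $A_3+A_1$, and $z(\h)=3$\\ \hline
\end{tabular}
\end{center}

\begin{proof}
For $\fe_6^{\rm IV}$ every non-compact semisimple $\h$ satisfies (B). The second row is case 2 of Theorem \ref{red}.

\emph{First row, necessity.} The blocks constructed above are now semisimple, and they contain all non-compact simple ideals. So kind (c) does not occur. The roots of a block of kind (a) form a subsystem of $A_{d-1}$ of full rank, which must be $A_{d-1}$. Such a block has $d$ weights and is not counted by $\delta$. By \eqref{nu}, every block of kind (a) or (b) therefore contributes $\lfloor d/2\rfloor$ to $\ra\h+\delta(\h)$. The total is $\lfloor n/2\rfloor$.

\emph{First row, sufficiency.} For a non-compact simple ideal $\fs$, put $E_\fs=\fa_\fs$ if $\fs$ is counted by $\delta$, and $E_\fs=\fb(\Sigma_\fs)$ otherwise. Then $E=\bigoplus E_\fs$ has dimension $\lfloor n/2\rfloor$. By Lemma \ref{anti} it suffices to show that $E$ is antipodal.

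Consider the orbits of the Weyl group of $\fs$ on the $\fa_\fs$-weights of $V$. Call an orbit \emph{bad} if $\Sigma_\fs=D_m$ with $m\ge5$ odd and all $m$ coordinates of its elements are non-zero. A bad orbit has at least $2^{m-1}\ge2\dim E_\fs+2$ elements. For any other orbit, the restrictions to $E_\fs$ form a multiset invariant under negation. Indeed, if $\fs$ is counted by $\delta$ the orbit itself is invariant, and otherwise the longest element is $-1$ on $E_\fs$. A non-zero orbit spans $\fa_\fs$, so it has at least $2\dim E_\fs$ elements.

Let $U$ be an irreducible summand of $V$. Up to complex conjugation, all constituents of $U\otimes_\R\C$ are isomorphic to one outer tensor product. Hence the set of $\fa_\h$-weights of $U$ is the product of its sets of $\fa_\fs$-weights. A product of numbers $\ge2$ is at least their sum. So $\dim U\ge2\sum\dim E_\fs$, where $\fs$ runs over the ideals acting non-trivially on $U$, and $2$ may be added if a bad orbit occurs in $U$. Summing over $U$, a bad orbit would give $n\ge2\lfloor n/2\rfloor+2$. So there is none. The weights of $V$, with multiplicities, form a union of products of orbits. Thus the eigenvalues of each $X\in E$ are symmetric about $0$, that is, $-X\in WX$.

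\emph{Third row.} Sufficiency follows from Theorem \ref{red}. Assume (VA). By Lemma \ref{key} we have $\fa_\h=\fc$.

Suppose $\Phi_\h=D_5$. Then $\fc^\perp$ is spanned by a weight of $V$, so its non-zero vectors in the root lattice have square length at least $12$. Since $|\alpha-\iota\alpha|^2\le8$, case (ii) of Lemma \ref{key} cannot occur. Hence $\Sigma_\h$ is a subsystem of $D_5$ of rank $5$. By Lemma \ref{bc} it is $D_5$ or $D_3+D_2$, and (B) holds, contrary to assumption.

So $\fa_\h=\fb$ and $z(\h)=3$. The projection of $E_6$ to $\fb$ is $F_4$, and $\Sigma_\h$ is a subsystem of it of rank $4$. Since (B) fails, $\Sigma_\h$ has a component $A_2$, $A_3$ or $A_4$. The last is impossible, as $5$ does not divide $|W(F_4)|=1152$. The roots of $F_4$ orthogonal to an $A_2$ form another $A_2$. Hence $\Sigma_\h=2A_2$ or $A_3+A_1$.
\end{proof}

For semisimple $\h$ we can now weaken (C) without reference to the embedding. Let $d(\h)$ be the number of components of $\Sigma_\h$ of type $D_m$ with $m\ge3$ odd, including $A_3$. Note that $\ra\h+d(\h)\le\rr\h$.

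\begin{corollary}\label{free}
Let $\g$ be simple and $\h$ semisimple, with $\rr\h<\rr\g$ and $(\Sigma,\Sigma_\h)\ne(E_6,2A_2)$. If
\[
\ra\h+d(\h)<\ra\g,
\]
then a non-abelian free discrete subgroup of $G$ acts properly on $G/H$.
\end{corollary}

\begin{proof}
The hypotheses exclude (A), (B), and the first and third rows of Table 2. In the second row, $\Sigma_\h$ is a subsystem of $B_{m-1}$ of full rank. By Lemma \ref{bc} it is a sum of systems of types $B$ and $D$. So $\ra\h+d(\h)=m-1$, and this row is excluded too.
\end{proof}

\begin{corollary}
Let $\g$ be simple, and let $\h$ be a maximal subalgebra which is reductive in $\g$. Then {\rm(VA)} holds if and only if {\rm(A)} or {\rm(B)} holds, or $(\g,\h)$ is $(\fsl(2m,\R),\fso(m,m))$ or $(\fsl(2m,\C),\fso(2m,\C))$ with $m\ge3$ odd.
\end{corollary}

\begin{proof}
The two series appear in Table 2. Conversely, suppose that $\fb\subset\fa_\h$ and that (A) and (B) fail. By maximality, no proper subalgebra contains both $\h$ and $\fa$. Applying this to centralizers, we see that $\fa_\h$ contains no non-zero central element of $\h$. So Theorem \ref{ss} applies to $[\h,\h]$.

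In the second and third rows $\fa_\h=\fb$, and the lattice $\Lambda=\mathbb Z\Sigma_\h$ does not contain the whole projection of $\Sigma$. In the second row this is because some $R_J$ has type $D$. In the third, give the short roots of $F_4$ length $1$. Then the $F_4$ lattice has Gram determinant $\frac14$, while that of $\Lambda$ is at least $\frac12$. The sum of the $\fb$-weight spaces of $\g$ with weights in $\Lambda$ is thus a proper subalgebra containing $\h$ and $\fa$, a contradiction.

In the first row, some block $\fs$ has root system $D_m$ with $m\geq3$ odd. The coordinate subspace $\fs V$ is invariant under $\h$ and $\fa$, so it equals $V$ and $n=2m$. The weights $\pm\ep_i$ are distinct, so the real associative algebra $\mathcal A$ generated by $\fs$ contains $\fa$. Its normalizer in $\g$ contains $\h$ and $\fa$, hence is $\g$. Thus $\mathcal A\cap\g$ is a non-zero ideal of $\g$, and $\mathcal A=\operatorname{End}_\K V$. It follows that $\h=\fs$ and that $V$ is an irreducible real $\fs$-module with commutant $\K$ and highest weight $\ep_1$.

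For $\fs=\fso(m,m)$ and $\fso(2m,\C)$ this gives the two series. The only other candidate is $\fsl(4,\mathbb H)$, with $m=3$. But $\dim_\R V\le24$, and the only non-trivial irreducible $\fsl(8,\C)$-modules of dimension at most $24$ are $\C^8$ and its dual. Their weights are not the $\pm\ep_i$.
\end{proof}

That $SL(2m,\R)/SO(m,m)$ has property (VA) goes back to \cite{ben}. For $m=3$ this is the maximal pair $(\fsl(6,\R),\fsl(4,\R))$, which should therefore be removed from the list in the arXiv version of \cite{bjt}.

\section{Proper $SL(2,\R)$-actions}

Actions of $SL(2,\R)$ on $G/H$ are understood to come from homomorphisms to $G$, that is, from $\fsl_2$-triples in $\g$. Up to conjugation, the neutral element of such a triple lies in $\fa$.

\begin{theorem}[Theorem 4.1 in \cite{kob}, Corollary 5.5 in \cite{ok}]\label{kob}
The action given by a triple with neutral element $Y\in\fa$ is proper if and only if $WY\cap\fa_\h=\emptyset$.
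\end{theorem}

\subsection{The optimal rank bound}

\begin{theorem}\label{sl2}
There are absolute constants $c,C>0$ such that the following holds for every simple $G$ of real rank $r\ge2$.
\begin{enumerate}
\item If $\rr\h<c\sqrt r/\log r$, then $G/H$ admits a proper $SL(2,\R)$-action.
\item There is a connected reductive $H$ with $\rr\h\le C\sqrt r/\log r$ such that $G/H$ admits no proper $SL(2,\R)$-action.
\end{enumerate}
\end{theorem}

The second claim rests on a combinatorial statement. A \emph{Young multiset} is a finite multiset $M$ of non-negative integers whose multiplicities satisfy $\mu(0)\ge\mu(1)\ge\cdots$. We view it as a Young diagram whose column $v$ consists of $\mu(v)$ copies of $v$. A multiset of real numbers is \emph{admissible} if it is the union of at most five multisets of the form $t+M$ or $t-M$, with $t\in\R$ and $M$ a Young multiset. In unions, multiplicities are added.

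\begin{proposition}\label{comb}
For large $N$ there is a subspace $E\subset\R^N$ of dimension $O(\sqrt N/\log N)$ such that every admissible multiset of size $N$ is the multiset of coordinates of a vector in $E$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{sl2}]
For bounded $r$, take $c$ so small that $H$ is compact in the first claim, and take $H=\exp\fa$ in the second. So let $r$ be large. Then $\g$ is classical. In the usual coordinates $\fa$ is the traceless hyperplane of $\R^N$ with $N=r+1$ in type $A$, and $\fa=\R^N$ with $N=r$ otherwise. In type $A$ the group $W$ consists of the permutations. In the other types it consists of signed permutations, and contains all those with an even number of sign changes.

The algebra $\g$ contains $\fsl(r,\R)$, whose diagonal entries are the first $r$ coordinates of $\fa$. In type $A$ this is a corner block. In the other types it acts on a pair of dual maximal isotropic subspaces. A partition $(\lambda_i)$ of $r$ therefore gives a neutral element with coordinates $\lambda_i-1,\lambda_i-3,\dots,1-\lambda_i$. The absolute values of the coordinates determine the partition, so these $p(r)$ elements lie in different $W$-orbits.

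If there is no proper action, Theorem \ref{kob} shows that $\fa_\h$ contains $p(r)$ distinct vectors with integer coordinates in $(-r,r)$. A subspace of dimension $d$ projects injectively to some $d$ coordinates. Hence
\[
\rr\h\ \ge\ \frac{\log p(r)}{\log 2r}.
\]
Since $\log p(r)\sim\pi\sqrt{2r/3}$ \cite{hr}, the first claim follows.

Now let $Y=(y_i)\in\fa$ be any neutral element. Its eigenvalues in the standard module are the $y_i$ in type $A$. In the other types they are the $\pm y_i$ and possibly further zeros. By the representation theory of $\fsl_2$ they are integers, symmetric about $0$, and for $v\ge0$ the multiplicity of $v$ is at least that of $v+2$. Separate the zeros, and sort the other coordinates by sign and parity. We find that $\{y_i/2\}$ is admissible in type $A$, and that $\{|y_i|/2\}$ is admissible otherwise.

Put $\h=E\cap\fa$ in type $A$, and $\h=E+\R e_N$ otherwise. The extra vector allows either sign in the last coordinate. Then $WY$ meets $\h$ for every $Y$, and $H=\exp\h$ has the required properties.
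\end{proof}

\subsection{Proof of Proposition \ref{comb}}

We cut an admissible multiset into a few long pieces of very simple form, and $O(\sqrt N/\log N)$ short pieces which have few possible shapes. Short pieces of equal shape will share the parameters describing that shape. The idea of such sharing is borrowed from Lupanov's method in circuit complexity \cite{lup}.

Let $L$ be the power of $2$ with $\frac1{60}\log N<L\le\frac1{30}\log N$, and put $B=L^4$. A \emph{strip} is a sequence $t\pm f(i)$, $i=0,\dots,\ell-1$, where $f(i)$ is one of the three functions $0$, $i$, $\lfloor i/B\rfloor$. The \emph{shape} of a sequence is the sequence obtained by subtracting its first term from all terms. All implied constants are absolute.

\noindent\textbf{Step 1. Removing strips.} Let $M$ be a Young multiset of size at most $N$, so that $(v+1)\mu(v)\le N$. Let $v_0$ be the least $v$ such that $v\ge L^2\sqrt N$ or $\mu(v)<B$. The part of $M$ in $[v_0,\infty)$ consists of $\mu(v_0)\le\max(B,\sqrt N/L^2)$ rows, which are strips.

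For $v<v_0$ write
\[
\mu(v)=\mu'(v)+B\mu''(v),\qquad B\le\mu'(v)<2B .
\]
The function $\mu''=\lfloor\mu/B\rfloor-1$ defines a Young diagram with at most $N/B$ cells. This diagram is covered by its first $\lceil\sqrt N/L^2\rceil$ columns and the remaining parts of as many rows. When every entry is repeated $B$ times, these become strips.

So $M$ is the union of $O(\sqrt N/L^2)$ strips and the multiset $M'$ with multiplicities $\mu'(v)$, $v<v_0$. The size of $M'$ is $O(BL^2\sqrt N)$.

\noindent\textbf{Step 2. Cutting $M'$ into tiles.} Let $s$ run over the powers of $2$ from $1$ to $L^3$. Define $u_s\ge1$ and $\Delta_s$ by
\[
(s,\Delta_s)=(u_s^2L,\ L/u_s)\ \text{ if } s\ge L,\qquad (s,\Delta_s)=(L/u_s,\ u_s^2L)\ \text{ if } s\le L .
\]
Then $s\Delta_s=u_sL^2$. Summing two geometric series gives $\sum_su_s^{-1/2}=O(1)$.

List $M'$ in increasing order and cut it into $O(\sqrt N/L)$ consecutive segments of length $BL^3$. Fewer than $BL^3$ elements are left over, and we regard each of them as a strip. Suppose a segment of length $Bs$ has first term $a$ and last term $b$. Since $B\le\mu'<2B$, we have $b-a\le s$, and $b-a\ge s/2$ if $s>1$. Call the segment \emph{heavy} if $s>1$ and $\mu(a)-\mu(b)>\Delta_s$. Halve heavy segments until none remains, and call the resulting segments \emph{tiles}.

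Suppose that $h$ heavy segments of length $Bs$ occur in this process, with end terms $a_1<b_1\le a_2<\dots<b_h$. For $a_i<v\le b_i$ we have $\mu(v)\ge(h-i)\Delta_s$. Therefore $N\ge s\Delta_s\,h(h-1)/4$, and
\[
h\le1+\frac{2\sqrt N}{L\sqrt{u_s}} .
\]
Every tile shorter than $BL^3$ is half of a heavy segment.

Apply this to the five parts of an admissible multiset, translating and reflecting the pieces accordingly. We obtain integers $N_s$ and $q$, depending only on $N$ and $s$, with
\begin{equation}\label{quota}
\sum_sN_s=O(\sqrt N/L),\qquad q=O(\sqrt N/L^2),
\end{equation}
such that every admissible multiset of size $N$ is the union of at most $q$ strips and, for each $s$, at most $N_s$ tiles of length $Bs$.

\noindent\textbf{Step 3. Counting shapes.} A tile of $M'$ of length $B$ takes at most two values, so it has at most $B$ possible shapes. For $s>1$, the shape of a tile of length $Bs$ is determined by three data: the number of copies of $a$ in it, the residue of $\mu(a)$ modulo $B$, and the non-decreasing sequence $\mu(a)-\mu(v)$, $a<v\le b$. This sequence has terms in $[0,\Delta_s]$, and we extend it to exactly $s$ terms by repeating the last one. So there are at most $2B^2\binom{s+\lfloor\Delta_s\rfloor}{s}$ shapes.

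For $u\ge1$, $i\le L/u$ and $j\le u^2L$, the binomial theorem gives
\[
\binom{i+j}{i}\le(1+u^3)^i(1+u^{-3})^j\le\exp\Bigl(\frac Lu\,(\log2+3\log u+1)\Bigr)\le e^{3L}\le N^{1/10}.
\]
Add the negatives of all these shapes, and the five shapes of strips of length $Bs$. For large $N$ we get, for each $s$, a fixed list of at most $T=\lceil N^{1/8}\rceil$ shapes.

\noindent\textbf{Step 4. Fixing the number of tiles.} We raise the number of tiles of length $Bs$ to exactly $N_s$ by cutting initial segments of that length from strips. Such a segment has a shape in the list. What remains is again a strip, because the length removed is a multiple of $B$. The cut is always possible. Indeed, the tiles have total length $O(L^6\sqrt N)\le N/2$, so some strip has length at least $N/(2q)\ge BL^3$. At the end there are at most $q$ strips, and their total length $N'=N-\sum_sBsN_s$ depends only on $N$.

\noindent\textbf{Step 5. A subspace for the tiles.} For each $s$ reserve $N_s$ \emph{slots}, each an ordered set of $Bs$ coordinates of $\R^N$. All slots are disjoint. Form $\max(0,\lfloor N_s/T\rfloor-T)$ groups of $T$ slots. At most $T^2+T$ slots remain, and each forms a group by itself. Take the following vectors:
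\begin{itemize}
\item the indicator vector of each slot;
\item for each group and each shape in the list, the vector which equals that shape on every slot of the group and vanishes elsewhere.
\end{itemize}
There are at most $2N_s+2T^3$ of them.

Among $N_s$ tiles with at most $T$ shapes, one can find at least $N_s/T-T$ disjoint families of $T$ tiles of equal shape. So the tiles can be placed in the slots in such a way that each group carries a single shape. The resulting vector lies in the span of the chosen ones. There are $O(\log L)$ values of $s$. By \eqref{quota} we have used $O(\sqrt N/L)+O(N^{3/8}\log L)=O(\sqrt N/L)$ vectors in all.

\noindent\textbf{Step 6. A subspace for the strips.} Put $R_1=N'$. While $R_j>0$, let $\ell_j$ be the largest power of $2$ not exceeding $\max(1,R_j/q)$, and put $R_{j+1}=R_j-\ell_j$. Since $\ell_j\ge R_j/(2q)$, this ends after $O(q\log N)=O(\sqrt N/L)$ stages. Divide the remaining $N'$ coordinates into slots of lengths $\ell_j$. On each slot take the three vectors $1$, $i$ and $\lfloor i/B\rfloor$, where $0\le i<\ell_j$.

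At stage $j$, some strip has at least $\max(1,R_j/q)\ge\ell_j$ unused terms. Put its next $\ell_j$ terms in slot $j$. The $\ell_j$ are non-increasing powers of $2$, so the number of terms already used from this strip is a multiple of $\ell_j$. As $B$ is also a power of $2$, a piece cut in this way from $t\pm\lfloor i/B\rfloor$ is either constant or again of that form. Pieces of the other strips are arithmetic progressions. In all cases the piece lies in the span of the three vectors.

The vectors of Steps 5 and 6 depend only on $N$. Their span is the required subspace $E$. \qed

\subsection{Semisimple isotropy}

The subgroup in Theorem \ref{sl2} is abelian. The exponent $\frac12$ cannot be improved for semisimple $H$ either, although here we do not determine the power of the logarithm.

\begin{proposition}
The group $G=Sp(r,\R)$, of real rank $r$, has a semisimple subgroup $H$ with $\rr\h=O(\sqrt r\log r)$ such that $G/H$ admits no proper $SL(2,\R)$-action.
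\end{proposition}

\begin{proof}
A Young diagram with at most $r$ cells is covered by $\lceil\sqrt r\rceil$ rows and as many columns. So the absolute values of the coordinates of a neutral element split into at most $q=O(\sqrt r)$ arithmetic progressions. Repeat Step 6 with $R_1=r$, taking for $\ell_j$ the largest odd integer not exceeding $\max(1,R_j/q)$. We get $O(\sqrt r\log r)$ fixed slots of odd lengths such that every neutral element is $W$-conjugate to a vector which is an arithmetic progression on each slot.

For odd $\ell$, the module $\R^2\otimes S^{\ell-1}\R^2$ of $\fsl(2,\R)\oplus\fsl(2,\R)$ is symplectic. The split Cartan subspace of the image in $\mathfrak{sp}(\ell,\R)$ consists of all arithmetic progressions of length $\ell$. Let $\h$ be the sum of these images over the slots, and apply Theorem \ref{kob}.
\end{proof}

\section{New examples}

\begin{example}
Let $H\subset SL(n,\R)$ be a block diagonal product of groups $SL(d,\R)$, $Sp(m,\R)$ and $SO(p,q)$, where blocks of size $1$ are allowed. By Theorem \ref{main}, (VA) holds if and only if at most one block has odd size and $|p-q|\le1$ in each orthogonal block. This covers the two spaces which show in \cite{bt} that (A), (B) and (C) leave a gap. For $SO(5,5)\subset SL(10,\R)$ we have $\Phi_\h=5A_1$ and $\nu=5$. For $SL(3,\R)\times SL(7,\R)$ we have $\Phi_\h=A_2+A_6$ and $\nu=4$.
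\end{example}

\begin{example}
Both types in the last row of Table 2 occur. The algebras $\fsl(3,\R)\oplus\fsl(3,\R)$ and $\fso(3,3)\oplus\fso(2,1)$ embed with full real rank in $\mathfrak f_4^{\rm I}\subset\fe_6^{\rm I}$. So they have property (VA) in $\fe_6^{\rm I}$. In particular, the exception in Corollary \ref{free} is needed.
\end{example}

\begin{example}
Let $\g=\fe_6^{\rm IV}$ and $H=\exp\R X$, where $0\ne X\in\fa$ is not proportional to a root. Then $\Phi_\h$ is empty, so a non-abelian free group acts properly on $G/H$. Thus the statement about this group in the abstract of \cite{bt} needs an extra assumption, for instance that the center of $H$ is compact.
\end{example}

\begin{example}
The $3$-symmetric space left open in \cite{bt} is
\[
SO(2k+1,2k+1)/\bigl(U(1,1)\times SO(2k-1,2k-1)\bigr).
\]
Here $\Phi_\h=A_1+D_{2k-1}$ and $\nu(\Phi_\h)=2k-1<2k$, so (VA) fails. This can also be deduced from Theorem 1.2 in \cite{bjot}.
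\end{example}

\begin{example}
For $r\ge10$ consider
\[
SO_0(r,r)/\bigl(Spin_0(3,4)\times SO_0(r-4,r-4)\bigr),
\]
with $Spin_0(3,4)\subset SO_0(4,4)$ in its spin representation. Up to signs, $\fa_\h$ is the hyperplane $x_1+x_2=x_3+x_4$. By Theorem \ref{red}, a non-abelian free group acts properly.

However, $SL(2,\R)$ does not. Consider the absolute values of the coordinates of a neutral element. If some $v\ge7$ occurs, then so do $v-2$, $v-4$ and $v-6$. Otherwise there are at least ten numbers with at most seven values, and they contain two disjoint equal pairs. In both cases a $W$-conjugate lies in $\fa_\h$. This is an infinite classical series with semisimple isotropy, to be compared with the two exceptional examples of \cite{bgjt}.
\end{example}

\end{document}
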